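# A short, self-contained proof of Gyárfás' complementation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Seymour proved that the graphs with no $c+1$ pairwise anticomplete odd holes form a $\chi$-bounded class, and deduced Gyárfás' complementation conjecture. Their proof combines an analysis of shortest odd holes with their earlier theorem that graphs with no odd hole are $\chi$-bounded. We give a short direct proof that uses neither ingredient and proves the earlier theorem along the way. The only result we quote is that a $P_4$-free graph with at least two vertices is disconnected or has a disconnected complement.

## 1. Introduction

Graphs are finite and simple. A *hole* is an induced cycle of length at least four. Paths and holes are *odd* or *even* according to their number of edges. Two subgraphs are *anticomplete* if they are disjoint and no edge joins them.

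We write $\chi(X)$ for $\chi(G[X])$. For a hole $C$, let $N(C)$ be the set of vertices with a neighbour in $C$; it contains $V(C)$. A set $S$ *covers* a disjoint set $Y$ if every vertex of $Y$ has a neighbour in $S$. Throughout, $c\ge 0$ is an integer.

**Theorem 1.** *If $\chi(H)\le\omega(H)+c$ for every induced subgraph $H$ of $G$, then $\chi(\overline G)$ is bounded by a function of $c$ and $\omega(\overline G)$.*

**Theorem 2.** *If $\omega(G)\le k$ and $G$ has no $c+1$ pairwise anticomplete odd holes, then*
$$\chi(G)\le 2^{(c+8)2^{k-1}}.$$

Both hypotheses pass to induced subgraphs, so the theorems say that the corresponding classes are $\chi$-bounded.

### Previous work

Gyárfás [4] conjectured Theorem 1. The case $c=0$ follows from Lovász's perfect graph theorem [6], and related results appear in [5]. Scott and Seymour [10] proved Theorem 1, and Theorem 2 with a different bound. Their proof, the simplest that I know of, has two parts.

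* The *odd hole theorem* [9] says that a graph with no odd hole has $\chi\le 2^{2^{\omega+2}}$. Its proof refines a levelling until a "parent rule" holds, finds a cograph by a case analysis of four paths, and then colours by induction on the cograph.
* A structural analysis, which uses a result of [2], bounds the chromatic number of the neighbourhood of a shortest odd hole.

They also remark [10, 1.6] that one could instead modify the proof in [9] to find an odd hole whose non-neighbours have large chromatic number.

### What is new

The contribution of this paper is a short proof, from first principles, of that last statement in the following form.

**Proposition 3.** *Let $k\ge2$ and $\tau\ge1$ be integers, and let $G$ be a graph with $\omega(G)\le k$ in which every induced subgraph with clique number less than $k$ is $\tau$-colourable. If $\chi(G)>4k^3\tau^2$, then $G$ has an odd hole $C$ with*
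$$\chi(G-N(C))\ge \chi(G)/2-6\tau .$$

There are two new steps. A lemma about five vertices shows that path parities on part of one distance level are described by a partial order. This replaces both the parent rule and the case analysis of [9]. The partial order then colours the next level and is inherited by it. No shortest odd holes are needed.

The use of levellings, private neighbours and a cograph of odd pairs comes from [9]. Lemma 7 is the "square edge" argument of [3], and Lemma 6 is Mirsky's argument [7]. The consistent sets of Section 2 are modelled on parity graphs [1].

Sections 2–4 contain the whole proof. For $c=0$, Theorem 2 is exactly the odd hole theorem with its original bound. For $c>0$, the recurrence in [10] grows more slowly than our closed formula. An optional appendix recovers that recurrence too, with its constant $21$ replaced by $16$.

## 2. Lemmas

A graph is *$P_4$-free* if it has no induced path on four vertices. Two vertices are *twins* if they have the same neighbours among the other vertices.

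Seinsche [8] proved that a $P_4$-free graph with at least two vertices is disconnected or has a disconnected complement. Two standard facts follow immediately by induction:

* Every $P_4$-free graph with at least two vertices has a pair of twins.
* Every $P_4$-free graph is the comparability graph of a partial order.

Let $T$ be a connected graph with distance function $d$. Call $A\subseteq V(T)$ *consistent* if, for all $a,b\in A$, every induced $a$–$b$ path in $T$ has the parity of $d(a,b)$.

**Lemma 4.** *Every consistent set $F$ of five vertices contains distinct $a,b$ such that $d(a,x)-d(b,x)$ has the same parity for all three $x\in F\setminus\{a,b\}$.*

*Proof.* We use induction on $|V(T)|$. Passing to a connected induced subgraph containing $F$ preserves consistency and the parities of distances within $F$. So we may assume that no proper connected induced subgraph contains $F$.

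Suppose that $T$ has a cut vertex $v$. Every component of $T-v$ meets $F$, so some component $D$ contains one or two vertices of $F$. For $a\in D$ and $x\notin D$ we have
$$d(a,x)=d(a,v)+d(v,x).$$
If $D\cap F=\{a,b\}$, then $a,b$ is the required pair. If $D\cap F=\{a\}$ and $v\in F$, then $a,v$ is the required pair.

Suppose instead that $D\cap F=\{a\}$ and $v\notin F$. Then $(F\setminus\{a\})\cup\{v\}$ is consistent in $T-D$, because an induced path of $T-D$ starting at $v$ remains induced when we prefix a shortest $a$–$v$ path. Apply induction, and then replace $v$ by $a$. This adds the same constant to its distances to the other four vertices, so the conclusion is preserved.

Now suppose that $T$ has no cut vertex. Then $V(T)=F$, and all degrees are at least two. The ends of an induced $P_4$ would both be adjacent to the fifth vertex, and so would be joined by induced paths of lengths two and three. Hence $T$ is $P_4$-free and has twins $a,b$. They satisfy $d(a,x)=d(b,x)$ for every other vertex $x$. ∎

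**Corollary 5.** *A nonempty consistent set $A$ is the union of two sets, each with a partial order in which distinct vertices are comparable exactly when their distance in $T$ is odd.*

*Proof.* Fix $r\in A$. For $j=0,1$ let $A_j=\{a\in A: d(r,a)\equiv j \pmod 2\}$, and let $H_j$ be the graph on $A_j$ whose edges are the pairs at odd distance. It suffices to show that $H_j$ is $P_4$-free.

Suppose that $Q$ induces a $P_4$ in $H_j$. Then $r\notin Q$, since $r$ is isolated in $H_0$. Apply Lemma 4 to $Q\cup\{r\}$. If the resulting pair is $r,a$, then $a$ has degree $0$ or $3$ in $H_j[Q]$. If it is a pair $a,b\in Q$, then the common parity is even (take $x=r$), so $a,b$ are twins in $H_j[Q]$. Neither is possible in a $P_4$. ∎

In the next two lemmas, $G$ is a graph with $\omega(G)\le k$.

**Lemma 6.** *Let $\prec$ be a strict partial order on $Y\subseteq V(G)$ such that no induced path $xyz$ has $x\prec y\prec z$. Then $Y$ is the union of $k$ sets, none containing two adjacent comparable vertices.*

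*Proof.* The relation "$x\prec y$ and $xy\in E(G)$" is transitive, and its chains are cliques. Classify each vertex by the size of the longest such chain ending at it. ∎

**Lemma 7.** *Let $S$ be a linearly ordered stable set covering $Y$, and for $y\in Y$ let $p(y)$ be its first neighbour in $S$. Every $k$-clique $K\subseteq Y$ contains $y,z$ such that $p(y)\,y\,z\,p(z)$ is an induced path.*

*Proof.* Choose $z\in K$ with $p(z)$ as late as possible. Since $\omega(G)\le k$, some $y\in K$ is nonadjacent to $p(z)$. Then $p(y)$ is strictly earlier than $p(z)$, so it is nonadjacent to $z$. ∎

## 3. Proof of Proposition 3

The neighbourhood of each vertex has clique number less than $k$, and so is $\tau$-colourable.

Choose a vertex in a component of $G$ of maximum chromatic number, and let $L_i$ be the set of vertices at distance $i$ from it. Edges only join equal or consecutive levels. Hence some $G[L_t]$ has a component whose vertex set $X$ satisfies
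$$\chi(X)\ge\chi(G)/2>2k^3\tau^2. \tag{1}$$
In particular $\chi(X)>\tau$, so $t\ge2$.

Call a hole $C$ *cheap* if $\chi(X\cap N(C))\le6\tau$. A cheap odd hole satisfies the proposition. So assume, for a contradiction, that **every cheap hole is even**.

Let $B$ be the set of vertices of $L_{t-1}$ with a neighbour in $X$. Let $A$ be a minimal subset of $L_{t-2}$ covering $B$, and put
$$T=G[L_0\cup\dots\cup L_{t-3}\cup A].$$
The graph $T$ is connected and anticomplete to $X$.

**Claim 1.** *$A$ is consistent in $T$.*

*Proof.* Let $a,a'\in A$ be distinct. By minimality of $A$, there are $b,b'\in B$ whose only neighbours in $T$ are $a$ and $a'$ respectively. Let $Q=b\,q_1\cdots q_m\,b'$ be a shortest $b$–$b'$ path with interior in $X$, where possibly $m=0$. Every induced $a$–$a'$ path of $T$ forms a hole with $Q$. It suffices to show that these holes are cheap, since they are then all even.

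Label each vertex of $X$ that has a neighbour among $q_1,\dots,q_m$ with the index of one such neighbour. As $q_1\cdots q_m$ is a shortest path of $G[X]$, the labels of adjacent vertices differ by at most three. The vertices with any one label are $\tau$-colourable. Reusing colours for labels that agree modulo four, we colour all labelled vertices with $4\tau$ colours. Another $2\tau$ colours suffice for the neighbours of $b$ and $b'$. ∎

An *upper path* between two vertices of $L_i$ is an induced path joining them with interior in $L_0\cup\dots\cup L_{i-1}$. Every two distinct nonadjacent vertices of $L_i$ have one.

Call a subset $S$ of a level *good* if it is stable and has a strict partial order such that every two distinct vertices of $S$ are joined by an upper path that is odd if they are comparable and even if they are not.

**Claim 2.** *$A$ is the union of $2k$ good sets.*

*Proof.* Consider either of the two partially ordered sets given by Corollary 5. It has no induced path $xyz$ with $x\prec y\prec z$, since $x,z$ would be comparable and at distance two. Adjacent vertices in it are comparable, so Lemma 6 splits it into $k$ stable sets. Upper paths between vertices of $A$ are induced paths of $T$, so these stable sets are good by Claim 1. ∎

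**Claim 3.** *Let $Y$ be a subset of $B$ or of $X$, covered by a good set $S$ in the preceding level. Then $Y$ is the union of $k\tau$ good sets.*

*Proof.* Let $\prec$ be the partial order on $S$. We first note:

> $(*)$ An induced path of length at most four, with distinct ends in $S$ and interior in $Y$, is odd exactly when its ends are comparable.

Indeed, this path forms a hole with the upper path supplied by goodness. At most five vertices of the hole have neighbours in $X$. So the hole is cheap, and therefore even.

Extend $\prec$ to a linear order on $S$, and let $p(y)$ be the first neighbour in $S$ of $y\in Y$. Using the original partial order, define a strict partial order on $Y$ by
$$y\prec z\iff p(y)\prec p(z).$$
By $(*)$, two distinct comparable vertices of $S$ have no common neighbour in $Y$.

There is no induced path $xyz$ in $Y$ with $x\prec y\prec z$. Otherwise $p(x),p(y),p(z)$ would be distinct and pairwise comparable, so $p(x)\,x\,y\,z\,p(z)$ would be an induced path of length four with comparable ends, contrary to $(*)$.

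By Lemma 6, $Y$ is the union of $k$ sets with no adjacent comparable vertices. By Lemma 7 and $(*)$, every $k$-clique in $Y$ contains two comparable vertices. So none of the $k$ sets contains a $k$-clique, and each is $\tau$-colourable. Thus $Y$ is the union of $k\tau$ stable sets.

It remains to check that these sets are good. Let $y,z\in Y$ be distinct and nonadjacent.

* If $p(y)$ or $p(z)$ is adjacent to both $y$ and $z$, then $y,z$ are incomparable and have an upper path of length two.
* Otherwise, adding $y$ and $z$ to the ends of the upper path between $p(y)$ and $p(z)$ gives an upper path between $y$ and $z$. It has the same parity, which is the parity required. ∎

Now $A$ covers $B$, and $B$ covers $X$. By Claims 2 and 3, $B$ is the union of $2k\cdot k\tau$ good sets. By Claim 3 again, $X$ is the union of $2k(k\tau)^2$ good sets. Good sets are stable, so this contradicts (1) and proves Proposition 3. ∎

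## 4. Proofs of the theorems

*Proof of Theorem 2.* Fix $c$ and put $g(k)=(c+8)2^{k-1}-c-k-7$. Then $g(1)=0$ and $g(k)=2g(k-1)+c+k+5$. We prove $\chi(G)\le2^{g(k)}$ by induction on $k$, the case $k=1$ being trivial.

Let $k\ge 2$, $\tau=2^{g(k-1)}$ and $M=4k^3\tau^2$. By induction, Proposition 3 applies to every induced subgraph $H$ of $G$ with $\chi(H)>M$. It gives an odd hole $C$ of $H$ with
$$\chi(H-N(C))+12\tau\ \ge\ \tfrac12\bigl(\chi(H)+12\tau\bigr).$$
If $\chi(G)>2^c(M+12\tau)$, we can apply it $c+1$ times, each time deleting the hole and its neighbours. This produces $c+1$ pairwise anticomplete odd holes, which is impossible. Since $12\tau\le M$ and $k^3\le2^{k+2}$, we conclude that
$$\chi(G)\le2^c(M+12\tau)\le2^{c+3}k^3\tau^2\le2^{c+k+5}\tau^2=2^{g(k)}.\qquad ∎$$

*Proof of Theorem 1 (as in [10]).* Suppose that $\overline G$ has pairwise anticomplete holes of lengths $2m_0+1,\dots,2m_c+1$. Their vertices induce a subgraph $H$ of $G$ with $\omega(H)=\sum m_i$ and
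$$\chi(H)=\sum(m_i+1)=\omega(H)+c+1,$$
a contradiction. So Theorem 2 applies to $\overline G$. ∎

## Appendix. Recovering the recurrence of Scott and Seymour

Nothing above depends on this appendix.

**Proposition 8.** *Let $G,k,\tau$ be as in the first sentence of Proposition 3, and let $C$ be a shortest odd hole of $G$. Then $\chi(N(C)\setminus V(C))\le16\tau$.*

Let $F(k,c)$ be the largest chromatic number of a graph satisfying the hypotheses of Theorem 2. Deleting $N(C)\setminus V(C)$ leaves $C$ as a component. Hence, for $k\ge2$ and $c\ge1$,
$$F(k,0)\le 2^{2^{k+2}},\qquad F(k,c)\le\max\{3,F(k,c-1)\}+16F(k-1,c).$$
This gives the bound of [10] with $16$ in place of $21$. (A reduction to $12$ is sketched there. Their lemma [10, 1.4] assumes only that vertex neighbourhoods are $\tau$-colourable, but the induction supplies our stronger hypothesis.) The division into minor and major vertices below follows [10].

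*Proof.* Write $C=c_1\cdots c_n$. We may assume that $n>16$. Use $3\tau$ colours on the neighbours of $c_{n-2},c_{n-1},c_n$. For each remaining $v\in N(C)\setminus V(C)$, let $l(v)$ and $r(v)$ be the least and greatest indices of its neighbours on $C$. Call $v$ *minor* if $r(v)-l(v)\le2$, and *major* otherwise.

*Minor vertices.* Form eight classes according to $l(v)$ modulo four and $r(v)-l(v)$ modulo two. Suppose that $u,v$ are adjacent and in the same class, with $l(u)<l(v)$. Then $l(v)\ge l(u)+4>r(u)$. The edge $uv$ and two arcs of $C$ give holes of lengths
$$l(v)-r(u)+3\quad\text{and}\quad n-r(v)+l(u)+3.$$
Both lengths are less than $n$ and their sum is odd, a contradiction. So each component of each class lies in one neighbourhood, and $8\tau$ colours suffice.

*Major vertices.* A *gap* of a major vertex $v$ is an arc of $C$, of length at least two, between consecutive neighbours of $v$. It has length at most $n-3$, so together with $v$ it forms a hole shorter than $C$. Hence all gaps are even.

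We claim that any two nonadjacent major vertices $u,v$ have neighbours on $C$ that are equal or adjacent. Suppose not. A *link* is an arc from a neighbour of $u$ to a neighbour of $v$ with no neighbour of either in its interior. Let $P_1,\dots,P_{2m}$ be the links in cyclic order. Each has length $|P_i|\ge2$.

Two consecutive links, together with the arc between them, form a gap of $u$ or of $v$. These $2m$ gaps have total length $n+\sum|P_i|$, so $\sum|P_i|$ is odd. Thus $|P_i|+|P_{i+m}|$ is odd for some $i\le m$.

The two arcs separating $P_i$ from $P_{i+m}$ have length at least two. Indeed, if $m\ge2$ each contains a link, and if $m=1$ each is complementary to a gap and has length at least three. So $P_i,P_{i+m},u,v$ form an odd hole. This hole is not shorter than $C$, so both arcs have length exactly two and are links. But then $u$ has only two neighbours on $C$, and $C$ is the union of two even gaps. This contradiction proves the claim.

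If there is a major vertex, fix one, $z$, and use $\tau$ colours on its neighbours. For $j=0,1$, define two stable sets:

* $S_j$ consists of the neighbours $c_i$ of $z$ with $i\equiv j\pmod 2$.
* $S'_j$ consists of the non-neighbours of $z$ in $\{c_1,\dots,c_{n-3}\}$ that have a neighbour in $S_j$.

By the claim, each remaining major vertex other than $z$ has a neighbour in one of $S_0,S_1,S'_0,S'_1$. Assign it to the first such set in this list.

Any two vertices of $S_j$ are joined by a path of length two through $z$. Any two vertices of $S'_j$ are joined by an induced path of length two or four with interior in $S_j\cup\{z\}$. In both cases the interior is anticomplete to the vertices assigned to the set. By Lemma 7, a $k$-clique assigned to one set would therefore give a hole of length five or seven.

So each of the four classes is $\tau$-colourable, and $z$ can reuse a colour from any of them. The total number of colours is $(3+8+1+4)\tau=16\tau$. ∎
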